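\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{$\qquad\Box$\vspace{0.2cm}}

\begin{document}
\title{Finite-Dimensional Truncations of\\ Divergence-Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeitlin's models of a two-dimensional ideal fluid replace the Lie algebra of divergence-free vector fields by finite-dimensional Lie algebras that have the same low modes and respect the symmetry of the domain. We prove that no such truncation exists on an orientable compact homogeneous space of dimension at least three. On a torus the obstruction persists when auxiliary fields are added, so it also applies to magnetohydrodynamics and to compressible flow. On the two-dimensional torus and sphere, we show that the known truncations are the only ones on the low modes.
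\end{abstract}

\section{Introduction}

Arnold \cite{A} interpreted the Euler equations of an incompressible fluid as geodesic equations attached to the Lie algebra of divergence-free vector fields. Discarding the high modes of this algebra destroys the Jacobi identity. In dimension two there is a remedy. Hoppe \cite{H} found that the structure constants of $\fsl_N$, in a suitable basis, converge to those of the divergence-free fields on the sphere. The corresponding statement for the torus comes from the sine bracket of Fairlie, Fletcher and Zachos \cite{FFZ}. Zeitlin \cite{Z1,Z2} used these algebras to build finite-mode models of the Euler equations that retain the Lie--Poisson structure.

These approximations have been developed in several directions. Bordemann, Hoppe, Schaller and Schlichenmaier \cite{BHSS} related them to geometric quantization, and Modin and Viviani \cite{MV} used the spherical model for long-time simulations. Modin and Preston \cite{MP} extended it to axisymmetric flows on the three-sphere. Their model approximates the fields commuting with one rotation. As far as we know, it has remained open whether the full three-dimensional algebra has a truncation of Zeitlin's kind.

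The closest negative result known to us is the theorem of Lecomte and Roger \cite{LR} that divergence-free Lie algebras are rigid in dimension at least three. It concerns formal deformations given by differential operators. A truncation need not depend on a formal parameter, its structure constants need not come from differential operators, and its high modes are arbitrary. So rigidity in that sense does not decide the question.

In this paper we answer the question in the negative for truncations which, like both of Zeitlin's models, respect the symmetry of the domain (Definition \ref{def}). This covers all tori, spheres and other orientable compact homogeneous spaces of dimension at least three. Some hypothesis of this kind is necessary, as Remark \ref{sharp} shows.

Our starting point is an idea of Chen \cite[Lemma 3.1]{C}. In classifying the multiplicity-free modules of divergence-free Lie algebras, Chen made up for the absence of a Virasoro subalgebra by using commuting elements $x^{k}\partial$ and $x^{-k}\partial'$, whose product acts by a constant along each string in the direction $k$. We compare these constants with the eigenvalues that can occur in a finite-dimensional algebra. On an $n$-torus they depend on a vector chosen freely in an $(n-1)$-dimensional space. In a finite-dimensional simple algebra they are algebraic, of bounded degree, over a single commutation factor. The two descriptions are incompatible when $n\geq3$. When the symmetry group is not abelian, we use instead the family of all fields commuting with a highest root vector.

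All Lie algebras below are complex. A real truncation gives a complex one by extension of scalars. In Section 2 we define truncations and state the main theorems. Section 3 extracts a semisimple algebra from any truncation. Section 4 treats the torus, and Section 5 treats the remaining homogeneous spaces.

\section{The Lie Algebras and Truncations}

Let $M$ be a connected orientable manifold of dimension $n\geq 2$ on which a compact connected Lie group $G$ acts transitively, and let $\varpi$ be an invariant volume form. Passing to a cover of a quotient of $G$, we assume that $G=K\times T$. Here $K$ is simply connected and semisimple, each of its simple factors acts nontrivially, and $T$ is a torus acting faithfully. If $K=\{1\}$, then $M=T$.

A complex function, vector field or form on $M$ is {\it $G$-finite} if its translates span a finite-dimensional space. Such objects are real analytic and are dense among the smooth ones. We write $\cO$ for the algebra of $G$-finite functions and put
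\begin{equation}
\tilde\cS=\{\xi\mid i_\xi\varpi\textrm{ is closed}\},\qquad \cS=\{\xi\mid i_\xi\varpi\textrm{ is exact}\},
\end{equation}
where $\xi$ ranges over the $G$-finite vector fields. Then $[\tilde\cS,\tilde\cS]\subseteq\cS$. Throughout, $\cA$ denotes a subspace with $\cS\subseteq\cA\subseteq\tilde\cS$. We call it a {\it divergence-free Lie algebra} of $M$.

Let $\hat G$ be the set of classes of irreducible representations of $G$. The isotypic components $\cA_\lambda$, $\lambda\in\hat G$, are finite-dimensional. Since $G$ acts trivially on cohomology, $\cA_\lambda=\cS_\lambda$ for every nontrivial $\lambda$.

If $M=T$, then $\hat G=\Z^n$. Write $x^k$ for the character given by $k$, and $\partial_u$ for the constant field with $\partial_ux^k=(k\cdot u)x^k$, where $u\in\C^n$. Then $\cS_0=0$, $\cS_k=\{x^k\partial_u\mid k\cdot u=0\}$ for $k\neq0$, and
\begin{equation}\label{bracket}
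[x^k\partial_u,x^m\partial_v]=x^{k+m}\big((m\cdot u)\partial_v-(k\cdot v)\partial_u\big).
\end{equation}
This is the algebra $\cS(\Z^n,\C^n)$ of \cite{DZ,C}.

To allow auxiliary fields, we define truncations for any Lie algebra $\cB=\bigoplus_{\lambda\in\hat G}\cB_\lambda$ on which $G$ acts by automorphisms with finite-dimensional isotypic components.

\begin{definition}\label{def}\rm
A {\it truncation} of $\cB$ is a sequence of closed subgroups $T_N\subseteq T$ and finite-dimensional Lie algebras $\g_N$, with continuous actions of $G_N=K\times T_N$ by automorphisms, subject to the following conditions.

(T1) Each nontrivial character of $T$ is nontrivial on $T_N$ for all large $N$.

(T2) For each $\lambda\in\hat G$ and all large $N$, there is given a $G_N$-isomorphism $\iota_N$ from $\cB_\lambda$ onto the isotypic component $\g_{N,\lambda}$ of $\g_N$ of type $\lambda|_{G_N}$.

(T3) $\iota_N^{-1}[\iota_N\xi,\iota_N\eta]\to[\xi,\eta]$ for all $\xi\in\cB_\lambda$ and $\eta\in\cB_\mu$.
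\end{definition}

By (T1), two distinct elements of $\hat G$ stay distinct on $G_N$ for large $N$. The bracket in (T3) lies in the components that occur in $\lambda\otimes\mu$, so the limit is taken in a fixed finite-dimensional space. Nothing is assumed about the remaining components of $\g_N$ or about the rate of convergence. We suppress $\iota_N$ from now on. For $M=T$, the definition says that $\g_N$ is graded by a quotient of $\Z^n$, as in a Fourier scheme with aliasing.

Both of Zeitlin's models are truncations of $\cS$. On the $2$-torus, $T_N$ is the group of $N$-torsion points, $N$ is odd, and $\g_N=\fsl_N$ has the sine bracket
\begin{equation}\label{sine}
[E_k,E_l]=(\zeta^{k\wedge l}-\zeta^{-k\wedge l})E_{k+l},\qquad k\wedge l=k_1l_2-k_2l_1,
\end{equation}
with $\zeta=e^{2\pi i/N}$. The elements $E_k/(\zeta-\zeta^{-1})$ represent the modes. On the $2$-sphere, $G=SU(2)$ and $\g_N=\fsl(V)$, where $V$ is the irreducible $G$-module of dimension $N$.

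Our main results are as follows.

\begin{theorem}\label{A}
Let $M=T$ be a torus of dimension $n\geq3$. Suppose that some graded subalgebra of $\cB$ has $\cS$ as a graded quotient. Then $\cB$ has no truncation.
\end{theorem}

This applies to $\cS$, to $\tilde\cS$, to the algebra of all $G$-finite vector fields, and to their semidirect products with modules of tensor fields. These include the algebras of ideal magnetohydrodynamics and of compressible flow.

\begin{theorem}\label{B}
If $\dim M\geq3$, then no divergence-free Lie algebra $\cA$ of $M$ has a truncation.
\end{theorem}

\begin{theorem}\label{U}
Let $(\g_N)$ be a truncation of $\cS$, and let $F$ be a finite set of nontrivial elements of $\hat G$. The following hold for all large $N$.

{\rm(i)} If $M=T$ and $n=2$, there are a root of unity $\zeta$ and nonzero elements $E_k\in\g_{N,k}$, $k\in F$, which satisfy (\ref{sine}) whenever $k,l,k+l\in F$.

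{\rm(ii)} If $M=S^2$ and $G=SU(2)$, there are an irreducible $G$-module $V$ and $G$-isomorphisms $\g_{N,\lambda}\to\fsl(V)_\lambda$, $\lambda\in F$, which preserve the structure constants among these components.
\end{theorem}

\begin{remark}\label{sharp}\rm
Convergence of the structure constants alone is no obstruction. Let $M=T$, and let $\cA$ consist of the divergence-free fields whose first component has no constant term. Write $x=(x_1,y)$. An element of $\cA$ is a sum of fields
\[
y^{l}\Big(f\,\partial_{e_1}-\frac{x_1f'}{l\cdot l}\,\partial_l+\partial_g\Big),\qquad l\in\Z^{n-1},
\]
where $f\in\C[x_1^{\pm1}]$, $g\in\C[x_1^{\pm1}]\otimes\C^{n-1}$ and $l\cdot g=0$. For $l=0$ only the last term is present.

For $\varepsilon\neq0$, replace $f$ by $(1-\varepsilon x_1)^2f$ and $g$ by $(1-\varepsilon x_1)g$. This gives a linear bijection $\Phi_\varepsilon$ from $\cA$ onto the Lie algebra of divergence-free Laurent fields on $(\C^*)^n$ that vanish on the hypersurface $x_1=1/\varepsilon$. The expression $\Phi_\varepsilon^{-1}[\Phi_\varepsilon\xi,\Phi_\varepsilon\eta]$ is polynomial in $\varepsilon$ and equals $[\xi,\eta]$ at $\varepsilon=0$. Jets at a point of the hypersurface give finite-dimensional quotients of the image, and jets of high order are faithful on any given finite-dimensional subspace. With $\varepsilon=1/N$ we obtain finite-dimensional algebras satisfying (T3), with no translation symmetry in $x_1$.
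\end{remark}

\section{Reduction to Semisimple Algebras}

In this section $n\geq2$ and $K$ is arbitrary. We show that the divergence-free modes of a truncation are carried by one semisimple subquotient.

Near a point $x\in M$, choose coordinates centered at $x$ in which $\varpi$ is the standard form. A local divergence-free field is locally exact, and $G$-finite $(n-2)$-forms realize all finite jets at $x$ because they are dense. Hence $\cS$ realizes every finite jet of a divergence-free polynomial field with complex coefficients.

Let $\xi$ be a field with $\xi(x)\neq0$. Choose a linear form $\ell$ with $\ell(\xi(x))=1$ and a vector $v\neq0$ with $\ell(v)=0$. For $j\geq1$ there is $\eta_j\in\cS$ whose $j$-jet is $\ell^jv$. Then
\begin{equation}\label{jet}
\big((\ad\xi)^j\eta_j\big)(x)=j!\,v\neq0 .
\end{equation}

The next lemma is a $G$-finite version of classical facts about ideals of divergence-free fields (cf.\ \cite{L}).

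\begin{lemma}\label{ideal}
A nonzero $G$-stable ideal $I$ of $\cA$ contains $\cA_\lambda$ for every nontrivial $\lambda$.
\end{lemma}

\pf Fix $x\in M$. By transitivity some $\xi\in I$ has $\xi(x)\neq0$. The field $[\xi,\eta_2]\in I$ vanishes at $x$ and has nonzero linear part. The linear parts of the elements of $I$ vanishing at $x$ therefore form a nonzero ideal of $\fsl_n$, which is all of $\fsl_n$. The values of $I$ at $x$ form a nonzero $\fsl_n$-stable subspace, so they fill the complexified tangent space.

Suppose that $I\cap\cA_\lambda\neq\cA_\lambda$ with $\lambda$ nontrivial. For the $L^2$ product of an invariant metric, choose $0\neq\xi_0\in\cA_\lambda$ orthogonal to $I$. Let $\alpha$ be the $1$-form Hermitian dual to $\xi_0$. For $\xi\in I$ and $\eta\in\cS$,
\[
0=\int_M\alpha([\xi,\eta])\,\varpi=-\int_M(L_\xi\alpha)\wedge i_\eta\varpi .
\]
Taking $i_\eta\varpi=d\tau$ for all $G$-finite $\tau$, we get $L_\xi d\alpha=0$.

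If $n\geq3$, the value of $d\alpha$ at each point is an $\fsl_n$-invariant $2$-form, hence zero. If $n=2$, write $d\alpha=f\varpi$. Then $f$ is killed by $I$, so it is constant, and it is zero by Stokes' theorem. In both cases $\alpha$ is closed. Since $\xi_0\in\cS$, this gives $\int\alpha\wedge i_{\xi_0}\varpi=0$, contrary to $\xi_0\neq0$. \epf

Let $(\g_N)$ be a truncation of $\cB$. We say that $G_N$-stable ideals $J_N\subseteq\g_N$ {\it converge} to $J=\bigoplus J_\lambda$ if $J_N\cap\g_{N,\lambda}$ tends to $J_\lambda$ in a Grassmannian of $\cB_\lambda$, for each $\lambda$. Since $\hat G$ is countable, every sequence of such ideals has a convergent subsequence. The limit is an ideal by (T3). It is $G$-stable, because each $J_\lambda$ is $K$-stable and $T$ acts on $\cB_\lambda$ by scalars.

\begin{lemma}\label{reduce}
Let $(\g_N)$ be a truncation of $\cB$. Let $\cC\subseteq\cB$ be a $G$-stable subalgebra with an equivariant surjective homomorphism $\pi:\cC\to\cA$. After passing to a subsequence, there are $G_N$-stable ideals $J'_N\subset J_N$ of $\g_N$, converging to $J'\subset J$, such that:

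{\rm(i)} $\pi(J'\cap\cC)=0$, and $\pi(J\cap\cC)\supseteq\cA_\lambda$ for all nontrivial $\lambda$;

{\rm(ii)} $\s_N=J_N/J'_N$ is semisimple, and $G_N$ permutes its simple ideals transitively.
\end{lemma}

\pf Fix a nontrivial $\mu$ with $\cA_\mu\neq0$. Choose a maximal chain of $G_N$-stable ideals in each $\g_N$. Its intersections with $\g_{N,\mu}$ form a flag in $\cB_\mu$. Along a subsequence these flags have constant type and converge to a flag
\[
0=F_0\subset F_1\subset\dots\subset F_p=\cB_\mu .
\]
Let $i$ be minimal with $\pi(F_i\cap\cC)\neq0$. Let $J'_N\subset J_N$ be the consecutive terms of the chain at which the flag passes from its $(i-1)$st to its $i$th member. Pass to a further subsequence so that these ideals converge.

Both $\pi(J'\cap\cC)$ and $\pi(J\cap\cC)$ are $G$-stable ideals of $\cA$. The first has zero $\mu$-component and the second does not. So Lemma \ref{ideal} gives (i).

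The nontrivial components of $\cA$ do not all commute with one another. This follows from (\ref{bracket}) if $K=\{1\}$, and from the fields generated by $K$ otherwise. Hence $[J,J]\not\subseteq J'$, and $\s_N$ is not abelian for large $N$.

Now $\s_N$ is a minimal $G_N$-stable ideal of $\g_N/J'_N$. Its derived algebra and its radical are stable under all derivations and automorphisms. So $\s_N$ is perfect and its radical is zero. Each simple ideal of $\s_N$ is stable under all derivations, and minimality gives the transitivity in (ii). \epf

We shall also use the following description of large simple algebras \cite[Chapter IX]{J}. If $\s$ is simple and $\dim\s>248$, then $\s$ is $\fsl(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ with $\dim V>8$. Put $R=\End V$.
\begin{itemize}
\item An automorphism of $\fsl(V)$ extends uniquely to a map of $R$ that is either an algebra automorphism or the negative of an anti-automorphism.
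\item An automorphism of $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ extends uniquely to an algebra automorphism of $R$. This extension commutes with the adjoint involution $*$.
\end{itemize}

\section{The Case $K=\{1\}$}

In this section $M=T$. We prove Theorem \ref{A} and Theorem \ref{U}(i). We begin with the constants of Chen's lemma for the adjoint module.

\begin{lemma}\label{pair}
Let $k\neq0$ and $k\cdot u=0$. The operator $\ad(x^k\partial_u)\ad(x^{-k}\partial_u)$ acts on $\cS_m$ as the scalar $(m\cdot u)^2$.
\end{lemma}

\pf By (\ref{bracket}), the first operator applied sends $x^m\partial_v$ to $x^{m-k}\partial_w$, where $w=(m\cdot u)v+(k\cdot v)u$. The second sends this to $x^m\partial_{w'}$, where $w'=(m\cdot u)w-(k\cdot w)u$. Since $k\cdot w=(m\cdot u)(k\cdot v)$, we have $w'=(m\cdot u)^2v$. \epf

We next study the same product in a finite-dimensional simple algebra $\s$. Let a compact abelian group $Q$ act on $\s$ by automorphisms. We write its characters additively and denote its eigenspaces by $\s_\chi$. We say that the action is {\it of inner type A} if $\s=\fsl(V)$ and $Q$ acts by conjugations. The next two lemmas use the methods of the theory of gradings on matrix algebras (see \cite{EK}). We include proofs of the bounds that we need.

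\begin{lemma}\label{bounded}
For each $d$ there is a constant $C(d)$ with the following property. Suppose that the action is not of inner type A and that $\dim\s_{\pm\chi}\leq d$. Then, for $X\in\s_\chi$ and $Y\in\s_{-\chi}$, the operator $\ad X\ad Y$ has at most $C(d)$ distinct eigenvalues on $\s$.
\end{lemma}

\pf We may assume $\dim\s>248$, so that $\s\subset R=\End V$ is classical. Extend the action of $Q$ to $R$. Put $Q'=Q$ if $\s=\fsl(V)$, and $Q'=Q\times\langle-*\rangle$ otherwise. Then $X$ and $Y$ lie in eigenspaces of $Q'$ in $R$ of dimension at most $d+1$.

The elements of $Q'$ that act by algebra automorphisms form a subgroup $Q_0$ of index two. Choose an element outside $Q_0$ and write it as $-\varphi$, where $\varphi$ is an anti-automorphism. Grade $R$ by the characters of $Q_0$. The map $\varphi$ preserves this grading. The trace form pairs opposite degrees nondegenerately, so $R_0$ is semisimple. Since $\varphi^2$ comes from $Q_0$, the map $\varphi$ is an involution of $R_0$.

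Choose primitive orthogonal idempotents $\epsilon_1,\dots,\epsilon_r$ of $R_0$, with sum $1$, that are permuted by $\varphi$. This is possible because a simple factor of $R_0$ is either exchanged with another one, or has an orthonormal or symplectic basis for the form defining $\varphi$. Write $\varphi(\epsilon_i)=\epsilon_{i'}$.

The subspaces $\epsilon_iR\epsilon_j+\epsilon_{j'}R\epsilon_{i'}$ are $Q'$-stable, and $R$ is their direct sum. An eigenspace of dimension at most $d+1$ meets at most $d+1$ of them. Hence $X$ and $Y$ are linear combinations of at most $c=4(d+1)$ homogeneous elements $a_\nu$, each lying in a single block $\epsilon_iR\epsilon_j$.

Let $p$ be a nonzero homogeneous element of $\epsilon_1R\epsilon_i$. There is $p'\in\epsilon_iR\epsilon_1$ of opposite degree with $\operatorname{tr}(pp')\neq0$. We have $\epsilon_jR_0\epsilon_j=\C\epsilon_j$ for all $j$. After rescaling, therefore, $pp'=\epsilon_1$ and $p'p=\epsilon_i$. Fix such a pair $p_i,p'_i$ for each $i$. The case $i=1$ shows that the nonzero homogeneous elements of $D=\epsilon_1R\epsilon_1$ are invertible. Consequently its homogeneous components have dimension at most one.

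The map $\delta\mapsto p_{1'}\varphi(\delta)p'_{1'}$ is an anti-automorphism of $D$ that preserves degrees. If $\delta$ and $\delta'$ are nonzero and homogeneous, then $\delta\delta'=\beta\delta'\delta$ for a scalar $\beta$. Applying the anti-automorphism gives $\delta'\delta=\beta\delta\delta'$, so $\beta=\pm1$. Thus $\delta^2$ is central in the matrix algebra $D$, and is a scalar.

Write $a_\nu=p'_i\delta_\nu p_j$ with $\delta_\nu\in D$ homogeneous. The $\delta_\nu$ generate a subalgebra of dimension at most $2^c$, and at most $2c$ indices occur. So $X$ and $Y$ lie in a unital subalgebra $U\subseteq R$ with $\dim U\leq1+4c^22^c$. The operator $\ad X\ad Y$ belongs to the algebra generated by left and right multiplications by $U$. That algebra has dimension at most $(\dim U)^2$, which bounds the number of eigenvalues. \epf

Now suppose that the action is of inner type A, and grade $R=\End V$ by the characters of $Q$. Let $\tilde Q\subset SL(V)$ be the compact group of elements whose conjugations come from $Q$. Any two elements of $\tilde Q$ commute up to a scalar. So each of them is homogeneous, and their degrees form a group $B$.

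\begin{lemma}\label{inner}
If $\dim\s_0\leq d$, then the degrees occurring in $R$ lie in at most $(d+1)^2$ cosets of $B$. If $\s_0=0$, then all nonzero homogeneous elements of $R$ are invertible.
\end{lemma}

\pf Decompose $V=V_1\oplus\dots\oplus V_r$ into irreducible $\tilde Q$-modules. The projections lie in $R_0=\s_0\oplus\C$, so $r\leq d+1$. Each space $\operatorname{Hom}(V_i,V_j)$ is graded. A nonzero homogeneous element of it has $\tilde Q$-stable kernel and image, so it is an isomorphism. By Burnside's theorem $\End V_i$ is spanned by restrictions of elements of $\tilde Q$, so its degrees lie in $B$. Hence the degrees of $\operatorname{Hom}(V_i,V_j)$ lie in one coset of $B$. If $\s_0=0$, then $r=1$, which gives the last assertion. \epf

Assume now that $n\geq2$, that $\cB$ has a truncation, and that $\pi:\cC\to\cS$ is a graded surjection from a graded subalgebra of $\cB$. Take the subsequence and the ideals given by Lemma \ref{reduce}, with $\cA=\cS$. Fix $k\neq0$ in $\Z^n$, and let $d$ bound the dimensions of $\cB_0$, $\cB_k$ and $\cB_{-k}$.

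Choose a simple ideal $\s^1_N$ of $\s_N$, and let $Q_N\subseteq T_N$ be its stabilizer. By transitivity, $\s_N$ is induced from $\s^1_N$ as a representation of $T_N$. The projection $\s_N\to\s^1_N$ is therefore a Lie homomorphism that maps the component of degree $m$ isomorphically onto the $Q_N$-eigenspace $\s^1_{N,m}$ of the restricted character. In particular, for large $N$,
\begin{equation}\label{dims}
\dim\s^1_{N,0}\leq d,\qquad\dim\s^1_{N,\pm k}\leq d,\qquad \s^1_{N,m}\neq0\ \textrm{ for each fixed }m\neq0 .
\end{equation}

\begin{lemma}\label{spec}
Let $k\cdot u=0$. There are $X_N\in\s^1_{N,k}$ and $Y_N\in\s^1_{N,-k}$ such that, for each $m\neq0$, the operator $\ad X_N\ad Y_N$ has an eigenvalue $t_N(m)$ on $\s^1_{N,m}$ with $t_N(m)\to(m\cdot u)^2$.
\end{lemma}

\pf Lift $x^{\pm k}\partial_u$ to homogeneous elements $X,Y\in J\cap\cC$. The space $\cS_m$ is a subquotient of $J_m/J'_m$, compatibly with $\ad X\ad Y$. By Lemma \ref{pair}, this operator has the eigenvalue $(m\cdot u)^2$ on $J_m/J'_m$.

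Choose homogeneous elements of $J_N$ converging to $X$ and $Y$, and let $X_N$ and $Y_N$ be their images in $\s^1_N$. By (T3), the characteristic polynomial of $\ad X_N\ad Y_N$ on $\s^1_{N,m}$ converges to that of $\ad X\ad Y$ on $J_m/J'_m$. Its roots converge as well. \epf

If $u\neq0$, the numbers $(m\cdot u)^2$ take infinitely many values. Lemmas \ref{bounded} and \ref{spec} then give
\begin{equation}\label{typeA}
\textrm{the action of $Q_N$ on $\s^1_N$ is of inner type A for all large $N$.}
\end{equation}
Write $\s^1_N=\fsl(V_N)$ and $R_N=\End V_N$.

\begin{lemma}\label{torus}
If $n\geq3$, the assumptions above are contradictory. Thus Theorem \ref{A} holds.
\end{lemma}

\pf Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. By (\ref{dims}) and Lemma \ref{inner}, for large $N$ two of the degrees $je_i$, $1\leq j\leq(d+1)^2+1$, are congruent modulo $B$. Put $\nu=((d+1)^2)!$. Then there is $b_i\in\tilde Q_N$ of degree $\nu e_i$ for each $i$.

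For $a\in\Z^n$, the element $b^a=b_1^{a_1}\cdots b_n^{a_n}$ is invertible and has degree $\nu a$. Conjugation by $b^a$ comes from $Q_N$. Hence there is a unitary character $\beta_N$ of $\Z^n$ such that
\begin{equation}\label{comm}
Xb^a=\beta_N(a)\,b^aX,\qquad Yb^a=\beta_N(a)^{-1}b^aY
\end{equation}
for all $X\in R_{N,k}$ and $Y\in R_{N,-k}$. This character does not depend on $X$ or $Y$.

Let $L_X$ and $L'_X$ denote left and right multiplication by $X$. The map $w\mapsto b^aw$ identifies $R_{N,0}$ with $R_{N,\nu a}$. By (\ref{comm}), it identifies $\ad X\ad Y$ with the value at $z=\beta_N(a)$ of the operator
\[
A(z)=(zL_X-L'_X)(z^{-1}L_Y-L'_Y)\quad\textrm{on }R_{N,0}.
\]
For a given $u$ with $k\cdot u=0$, take $X=X_N$ and $Y=Y_N$ from Lemma \ref{spec}. Put
\[
P_N(t,z)=z^{\dim R_{N,0}}\det(t-A(z)).
\]
This is a nonzero polynomial of degree at most $2(d+1)$ in each variable, and
\begin{equation}\label{curve}
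P_N\big(t_N(\nu a),\beta_N(a)\big)=0\qquad\textrm{for each $a\neq0$ and all large $N$.}
\end{equation}

Before choosing $u$, pass to a subsequence along which $\beta_N$ converges to a character $\beta$. There are two cases.\vspace{0.2cm}

{\it Case 1. $\beta$ has infinite order.}\vspace{0.2cm}

Take any $u\neq0$ with $k\cdot u=0$. Divide $P_N$ by a coefficient of largest modulus and pass to a limit $P\neq0$. Then $P(\nu^2(a\cdot u)^2,\beta(a))=0$ for all $a\neq0$.

A group is not the union of two proper subgroups. So there is an $a$ such that $a\cdot u\neq0$ and $\beta(a)$ is not a root of unity. Applying the relation to $ja$ for $j\geq1$ gives a nontrivial linear dependence among the sequences $j^{2r}\beta(a)^{sj}$. These sequences are linearly independent, a contradiction.\vspace{0.2cm}

{\it Case 2. $\beta$ has finite order.}\vspace{0.2cm}

Replacing the $b_i$ by a common power, and $\nu$ by the corresponding multiple, we may assume $\beta=1$. Write
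\[
\beta_N(a)=\exp(i\hbar_N\,\omega_N\cdot a),
\]
where $0\leq\hbar_N\to0$ and $\omega_N\in\mathbb R^n$ is a unit vector. Along a subsequence, $\omega_N\to\omega\neq0$. Since $n\geq3$, we can choose $u$ with $k\cdot u=0$ that is linearly independent of $\omega$.

Put $\tilde P_N(t,z)=P_N(t,1+i\hbar_Nz)$. This polynomial is nonzero, even if $\hbar_N=0$, because $P_N(t,1)$ is monic. By (\ref{curve}), it vanishes at $(t_N(\nu a),z_N(a))$. Here $z_N(a)=(\beta_N(a)-1)/(i\hbar_N)$ if $\hbar_N>0$, and $z_N(a)=\omega_N\cdot a$ if $\hbar_N=0$. In either case $z_N(a)\to\omega\cdot a$.

Normalizing and passing to a limit as before, we get a polynomial $P\neq0$ with
\[
P\big(\nu^2(a\cdot u)^2,\ \omega\cdot a\big)=0\qquad\textrm{for all }0\neq a\in\Z^n.
\]
By Zariski density the identity holds for all $a\in\C^n$. The map $a\mapsto(\nu^2(a\cdot u)^2,\omega\cdot a)$ is onto $\C^2$, so $P=0$. This is again a contradiction. \epf

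\begin{lemma}
Theorem \ref{U}{\rm(i)} holds.
\end{lemma}

\pf If the assertion fails for infinitely many $N$, restrict to those $N$ and apply the preceding discussion with $\cB=\cC=\cS$ and $n=2$. Then $J'=0$ and $J=\cS$. So each fixed component $\g_{N,m}$ maps isomorphically onto $\s^1_{N,m}$ for large $N$, compatibly with brackets. In particular $\s^1_{N,0}=0$.

By (\ref{typeA}) and Lemma \ref{inner}, the nonzero homogeneous elements of $R_N$ are invertible. Since $R_{N,0}=\C$, each homogeneous component has dimension at most one. Choose nonzero elements $U$ and $W$ of degrees $e_1$ and $e_2$. Then $UW=\zeta^2WU$ for some $\zeta\neq0$, and taking determinants shows that $\zeta$ is a root of unity.

The element $E_m=\zeta^{-m_1m_2}U^{m_1}W^{m_2}$ spans $R_{N,m}$, which equals $\s^1_{N,m}$ for $m\in F$. We have $E_mE_l=\zeta^{m\wedge l}E_{m+l}$. Lifting the $E_m$ to $\g_N$ gives (\ref{sine}), contrary to the choice of $N$. \epf

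\section{The Case $K\neq\{1\}$}

In this section $K\neq\{1\}$. We complete the proofs of Theorems \ref{B} and \ref{U}.

Fix a simple factor of the complexified Lie algebra of $K$. Let $\theta$ be its highest root and $E$ a root vector for $\theta$. We also write $E$ for the corresponding nonzero complex vector field on $M$. It acts locally nilpotently on $\cO$, and it acts on vector fields by $\ad E$. The next lemma is where the dimension enters.

\begin{lemma}\label{center}
Let $n\geq3$. Suppose that a $G$-finite vector field $Z$ commutes with every $w\in\cS$ such that $[E,w]=0$. Then $Z\in\C E$.
\end{lemma}

\pf Let $\cO^E$ be the kernel of $E$ in $\cO$. Choose $h\in\cO$ such that $f=Eh$ is a nonzero element of $\cO^E$. The set $\Omega=\{f\neq0\}$ is open and dense, and $E$ vanishes nowhere on it.\vspace{0.2cm}

{\it Claim. At each $x\in\Omega$, the differentials of the elements of $\cO^E$ fill the $(n-1)$-dimensional space of covectors that vanish on $E(x)$.}\vspace{0.2cm}

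We use the standard slice construction for locally nilpotent derivations (see \cite{F}). Put $h_x=h-(h(x)/f(x))f$, so that $h_x(x)=0$ and $Eh_x=f$. A covector vanishing on $E(x)$ is $d\phi(x)$ for some $\phi\in\cO$ with $\phi(x)=0$. Choose $r$ with $E^{r+1}\phi=0$, and set
\[
\tilde\phi=\sum_{j=0}^r\frac{(-h_x)^jf^{r-j}}{j!}\,E^j\phi .
\]
Then $E\tilde\phi=0$ and $d\tilde\phi(x)=f(x)^rd\phi(x)$. This proves the claim.\vspace{0.2cm}

For $\phi\in\cO^E$, the field $\phi E$ is divergence-free and commutes with $E$. By $\fsl_2$-theory, $\phi$ is a sum of vectors of nonnegative weight for the coroot of $\theta$. So $\phi E$ is a sum of vectors of positive weight. It therefore has no $G$-invariant component, and lies in $\cS$.

Taking $\phi=1$ gives $[Z,E]=0$. Then $0=[Z,\phi E]=Z(\phi)E$, so $Z$ kills $\cO^E$. By the claim, $Z=gE$ on $\Omega$, where $g=Z(h)/f$ and $Eg=0$. It follows that
\begin{equation}\label{wg}
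w(g)=0\ \textrm{ on }\Omega\qquad\textrm{whenever }w\in\cS\textrm{ and }[E,w]=0 .
\end{equation}

Suppose that $dg(x)\neq0$ for some $x\in\Omega$. Since $n-1\geq2$, the claim gives $\psi\in\cO^E$ with $\psi(x)=0$ and $d\psi(x)\notin\C\,dg(x)$. Put
\[
f_1=(1+t\psi)f,\qquad h_1=(1+t\psi)h,
\]
with $t\in\C$ chosen so that $df_1(x)\notin\C\,dg(x)$. Then $Eh_1=f_1$ and $f_1(x)\neq0$. Using the claim again, choose $f_2,\dots,f_{n-2}\in\cO^E$ so that $dg,df_1,\dots,df_{n-2}$ form a basis of the covectors vanishing on $E(x)$. Define $w\in\cS$ by
\[
i_w\varpi=dh_1\wedge df_1\wedge\dots\wedge df_{n-2}.
\]
The Lie derivative of the right side along $E$ contains the factor $df_1$ twice, so it is zero. Hence $[E,w]=0$. But $w(g)\varpi=dg\wedge i_w\varpi$ is nonzero at $x$, contrary to (\ref{wg}).

Thus $g$ is locally constant on $\Omega$. So $Z=cE$ on a nonempty open set for some $c\in\C$, and by analyticity everywhere. \epf

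Now let $(\g_N)$ be a truncation of $\cA$, and apply Lemma \ref{reduce} with $\cB=\cC=\cA$. For fixed $\lambda$ and large $N$ we obtain
\begin{equation}\label{low}
J'_N\cap\g_{N,\lambda}=0,\qquad\textrm{and}\qquad \g_{N,\lambda}\subseteq J_N\ \textrm{ if $\lambda$ is nontrivial.}
\end{equation}

All derivations of $\s_N$ are inner. So $E$ acts on $\s_N$ as $\ad E_N$ for a unique nilpotent element $E_N$. This element is fixed by $T_N$, since $T_N$ commutes with $K$. The connected group $K$ preserves each simple ideal, so $T_N$ permutes the simple ideals transitively.

By (\ref{jet}), no power of $E$ vanishes on $\cS$. By (\ref{low}), for each fixed $j$ we therefore have $(\ad E_N)^j\neq0$ for large $N$. By transitivity this holds on every simple ideal of $\s_N$. In particular, these ideals are classical for large $N$, and their dimension tends to infinity.

\begin{lemma}
Theorem \ref{B} holds.
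\end{lemma}

\pf If $K=\{1\}$, the assertion follows from Theorem \ref{A}. Otherwise, assume that $n\geq3$ and that a truncation exists, and use the notation above.

In each simple ideal, take the cube of the component of $E_N$ in the natural representation. This cube again belongs to the ideal: it is traceless because it is nilpotent, and an odd power of a skew element is skew. Let $Z_N\in\s_N$ be the sum of these cubes. It is nonzero for large $N$, since otherwise $(\ad E_N)^5=0$.

By the description of automorphisms in Section 3, taking cubes of nilpotent elements commutes with all automorphisms of $\s_N$. Hence $Z_N$ is fixed by $T_N$. It has weight $3\theta$, and it is killed by the positive root vectors of $K$ because $E_N$ is. So $Z_N$ lies in the isotypic component of the fixed type $\lambda$ that has highest weight $3\theta$ and is trivial on $T$.

By (\ref{low}), $Z_N$ lifts uniquely to a nonzero element of $\g_{N,\lambda}=\cA_\lambda$. Rescale these lifts to unit length and pass to a subsequence. They converge to a nonzero $Z\in\cA_\lambda$ of weight $3\theta$.

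Let $w\in\cS$ commute with $E$. The identifications in (T2) are $K$-equivariant, so the corresponding element of $\g_N$ is killed by $E$. It acts on $\s_N$ as $\ad w_N$ for some $w_N\in\s_N$ with $[E_N,w_N]=0$. Then $w_N$ commutes with $Z_N$ as well.

The bracket in $\g_N$ of $w$ with the lift of $Z_N$ therefore belongs to $J'_N$. It also lies in a fixed finite set of isotypic components, so it is zero by (\ref{low}). Passing to the limit gives $[w,Z]=0$. Lemma \ref{center} now yields $Z\in\C E$. This is impossible, because $Z$ has weight $3\theta$ and $E$ has weight $\theta$. \epf

\begin{lemma}
Theorem \ref{U}{\rm(ii)} holds.
\end{lemma}

\pf If the assertion fails for infinitely many $N$, restrict to those $N$ and use the notation above. Here $G_N=SU(2)$ is connected, so $\s_N$ is simple. It is classical for large $N$, and $SU(2)$ acts on its natural module $V$, with $\dim V\to\infty$.

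The module $\cS$ contains each integer spin $l\geq1$ once, and nothing else. By (\ref{low}), for large $N$ the algebra $\s_N$ has no invariants and contains each of the spins $1$ and $2$ exactly once.

Suppose that $\s_N$ is orthogonal or symplectic. An irreducible summand of $V$ of multiplicity at least two would produce a nonzero invariant in $\s_N$. So $V$ is an orthogonal sum of inequivalent irreducible modules. Each nontrivial summand contributes a copy of spin $1$ to $\s_N$. Hence $V=V_1$ or $V=V_1\oplus\C$, with $V_1$ irreducible of large dimension.

By the Clebsch--Gordan formula, the skew endomorphisms of $V_1$ contain only odd spins. The only other possible summand of $\s_N$ is $V_1$ itself. So spin $2$ does not occur, a contradiction.

Therefore $\s_N=\fsl(V)$, and $V$ is irreducible because $\s_N$ has no invariants. By (\ref{low}), the quotient map $J_N\to\s_N$ restricts to the required isomorphisms. This contradicts the choice of $N$. \epf

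\end{document}
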